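\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dvol}{dvol}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\inte}{int}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bcp}{\mathbb{CP}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\title{Intersections of minimal Lagrangians with minimal torus orbits}
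\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A compact toric K\"ahler manifold has a minimal Lagrangian orbit, and only one if its Ricci curvature is positive. We extend this to minimal Lagrangians which are not orbits. In a toric K\"ahler surface, with no hypothesis on curvature or compactness, every closed immersed minimal Lagrangian meets a minimal orbit. If the surface is compact with nonnegative scalar curvature, such a Lagrangian is a barrier for the mean curvature flow of the orbits. In any dimension, when the Ricci curvature is nonnegative, its image under the Ricci moment map of any two-dimensional subtorus is star-shaped. These results do not survive in higher rank: star-shapedness fails in $\bcp^3$, and for large $n$ there is a closed embedded minimal Lagrangian in $\bcp^n$ disjoint from the Clifford torus.
\end{abstract}

\maketitle

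\tableofcontents

\section{Introduction}

\subsection{Context}
By a toric K\"ahler manifold $(M^{2n},\omega,g,\mu)$ we mean a connected K\"ahler manifold with an effective isometric action of $\bbT^n$ which has a moment map
$$\mu=(x_1,\dots,x_n):M\to\bbR^n.$$
It need not be compact or complete. The $n$-dimensional orbits are Lagrangian tori, and those with zero mean curvature will be called \emph{minimal orbits}.

Goldstein \cite{Goldstein} showed that a compact toric K\"ahler--Einstein manifold has exactly one minimal orbit, and Pacini \cite{Pacini} studied minimal orbits of general compact groups. The main theorem of Oliveira and Sena-Dias \cite[Theorem 1]{OS} removes the Einstein condition. It states that a compact toric K\"ahler manifold has at least one minimal orbit, and exactly one if $\Ric>0$. Pacini \cite{Pacini2,Pacini3} later explained this through the convexity of the orbit volume in complex coordinates, and extended it to other group actions.

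These results compare an orbit with other orbits. Since distinct orbits are disjoint, however, uniqueness can be read as an intersection property, and in that form it makes sense for arbitrary minimal Lagrangians. There are many of these. Already $\bcp^2$ contains immersed minimal Lagrangian tori in families of every dimension \cite{CM}, as well as examples of higher genus \cite{HK}. Must every closed minimal Lagrangian meet a minimal orbit?

Frankel's theorem \cite{Frankel} answers the analogous question for minimal hypersurfaces when $\Ric>0$, but its proof does not apply in higher codimension. The closest results that we know of are symplectic. If $M$ is compact and $\Ric>0$, the Ricci form makes $M$ a monotone toric manifold in which minimal Lagrangians are monotone (compare \cite{CG}). Entov and Polterovich \cite{EP} give conditions of Floer-theoretic origin under which a monotone Lagrangian meets the monotone fibre. Faisal \cite{Faisal} has recently shown that it does so whenever it is aspherical and spin, which covers embedded tori. That route needs an embedded Lagrangian and positive Ricci curvature, and we will not use it.

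\subsection{Summary of main results}
From now on a \emph{closed minimal Lagrangian} $L$ is a closed connected manifold with a minimal Lagrangian immersion into $M$. It may have self-intersections and need not be orientable. Our first result answers the question above for all toric K\"ahler surfaces.

\begin{theorem}[Intersection with a minimal orbit]\label{main}
Let $(M^{2n},\omega,g,\mu)$ be a toric K\"ahler manifold and $L$ a closed minimal Lagrangian. Suppose that $n\le2$ or, more generally, that $\mu(L)$ lies in an affine subspace of dimension at most two.
\begin{enumerate}
\item[(a)] There is a minimal orbit which meets $L$.
\item[(b)] If $M$ is compact and $\Ric>0$, then one and the same orbit meets every such $L$.
\end{enumerate}
\end{theorem}

\begin{remark}
Part (a) makes no assumption on curvature, compactness or completeness. Thus a toric K\"ahler surface has a minimal orbit if and only if it contains some closed minimal Lagrangian. A compact one always contains its real locus, so this includes the existence statement of \cite{OS} for surfaces. Part (b) follows from (a) and the uniqueness statement of \cite{OS}, which is the case where $\mu(L)$ is a point. For instance, every closed minimal Lagrangian in $\bcp^2$ meets every Clifford torus.
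\end{remark}

Positive scalar curvature does not imply uniqueness of the minimal orbit \cite{OS}. It does, however, restrict the position of all minimal Lagrangians. Recall that mean curvature flow takes orbits to orbits \cite{Pacini,OS}. The following is an avoidance principle in codimension two.

\begin{theorem}[Avoidance]\label{avoid}
Let $M$ be a compact toric K\"ahler surface with nonnegative scalar curvature and $L$ a closed minimal Lagrangian. A Lagrangian orbit which is disjoint from $L$ remains disjoint from $L$ for as long as its mean curvature flow exists.
\end{theorem}

For a statement in all dimensions, with no symmetry imposed on $L$, we use
$$\sigma=(\sigma_1,\dots,\sigma_n)=\tfrac12\Delta\mu,\qquad \Delta=-\tr\Hess.$$
This is a moment map for the Ricci form, and its zero set is the union of the minimal orbits (Proposition \ref{zeros}). If $\Ric=\lambda g$ with $\lambda>0$, then $\sigma=\lambda\mu$ after translating $\mu$. We call a set star-shaped if it contains the segment from the origin to each of its points.

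\begin{theorem}[Star-shaped images]\label{star}
Let $(M^{2n},\omega,g,\mu)$ be a toric K\"ahler manifold and $L$ a closed minimal Lagrangian along which $\Ric\geq0$. Then the image of $\sigma(L)$ under every linear map $\bbR^n\to\bbR^2$ is star-shaped. In particular, $\sigma(L)$ meets every linear subspace of codimension two.
\end{theorem}

In fact we prove this for two commuting Hamiltonian Killing fields on any K\"ahler manifold. One would like to drop the number two from all three theorems. This cannot be done, even for the Fubini--Study metric.

\begin{theorem}[Failure in higher rank]\label{counter}
Give $\bcp^n$ its standard toric K\"ahler structure, whose only minimal orbit is the Clifford torus.
\begin{enumerate}
\item[(c)] For every $n\geq3$ there is a closed embedded minimal Lagrangian $L\subset\bcp^n$ such that $\sigma(L)$ lies in a three-dimensional linear subspace and is not star-shaped. The conclusion of Theorem \ref{avoid} also fails for $L$.
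\item[(d)] There is an $n_0$ such that, for every $n\geq n_0$, some closed embedded minimal Lagrangian in $\bcp^n$ is disjoint from the Clifford torus.
\end{enumerate}
\end{theorem}

Thus the dimension in Theorem \ref{avoid} and the rank in Theorem \ref{star} are optimal. For Theorem \ref{main} a gap remains. We have not computed $n_0$, and we do not answer the following.

\begin{question}
What is the least $n\geq3$ for which a toric K\"ahler manifold $M^{2n}$ can contain a closed minimal Lagrangian that misses all minimal orbits?
\end{question}

The positive results rest on one identity: on a minimal Lagrangian the $1$-form $\sigma_1dx_2-\sigma_2dx_1$ is coexact. The way we use it is close to work of Guilloux and March\'e \cite{GM} on algebraic curves in $(\bbC^*)^2$. Assuming that $\log|w|\,d\arg z-\log|z|\,d\arg w$ is exact on such a curve, they show that a nonconstant primitive has its extrema on the unit torus, and that its gradient lines project to rays in the amoeba. In our setting exactness is automatic.

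\subsection{Organisation}
Section \ref{sec:identity} proves the identity and collects some facts about $\sigma$. Sections \ref{sec:existence}, \ref{sec:flow} and \ref{sec:ricci} deduce Theorems \ref{main}, \ref{avoid} and \ref{star} from it. Section \ref{sec:examples} constructs the examples of Theorem \ref{counter}.

\section{Killing potentials along minimal Lagrangians}\label{sec:identity}

\subsection{A divergence identity}
In this subsection $(M^{2n},g,J)$ is any K\"ahler manifold. Let $x_1,\dots,x_k$ be functions such that the $X_a=J\nabla x_a$ are commuting Killing fields, and put $\sigma_a=\frac12\Delta x_a$. The Killing equation says that the symmetric endomorphism $A_a=\Hess x_a$ commutes with $J$. Its complex trace is therefore $-\sigma_a$. Bochner's formula for Killing fields gives
\begin{equation}\label{bochner}
\nabla\sigma_a=\Ric(\nabla x_a).
\end{equation}

Let $L$ be an immersed Lagrangian with mean curvature $H$. Passing to a double cover if necessary, we always take $L$ to be oriented. Along $L$ write
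$$X_a=t_a+Jy_a,\qquad t_a,y_a\in TL.$$
Then $\nabla x_a=y_a-Jt_a$, so $y_a=\nabla^Lx_a$. Since $A_a$ has the same trace over $TL$ as over $JTL$,
\begin{equation}\label{laplace}
\Delta_Lx_a=\sigma_a-dx_a(H).
\end{equation}

\begin{proposition}\label{basic}
Let $L$ be a closed minimal Lagrangian. Then:
\begin{enumerate}
\item[(i)] $\Delta_Lx_a=\sigma_a$, and so $\int_L\sigma_a=0$;
\item[(ii)] $\Ric$ preserves $TL$, and $\nabla^L\sigma_a=\Ric(y_a)$;
\item[(iii)] the complex vector fields $Z_a=t_a+iy_a$ on $L$ commute, and $\dive Z_a=-i\sigma_a$.
\end{enumerate}
\end{proposition}

\begin{proof}
Item (i), which is well known, is \eqref{laplace}. By Dazord's formula \cite{Dazord}, the restriction of the Ricci form to a Lagrangian is, up to sign, the exterior derivative of $\iota_H\omega|_L$. It therefore vanishes, which means that $\Ric$ preserves $TL$ and $JTL$. Taking the tangential part of \eqref{bochner} gives (ii).

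For (iii), write the second fundamental form as $Jh(v,w)$ with $h(v,w)\in TL$. The tensor $g(h(\cdot,\cdot),\cdot)$ is totally symmetric because $L$ is Lagrangian, and trace-free because $L$ is minimal. Identify $TM|_L$ with $TL\otimes\bbC$, so that $J$ becomes $i$ and $X_a$ becomes $Z_a$, and extend $h$ complex bilinearly. The ambient connection becomes $\nabla^L_v+ih(v,\cdot)$. As $\nabla X_a=JA_a$, we obtain
$$\nabla^L_vZ_a=iA_av-ih(v,Z_a),$$
first for real $v$ and then, by linearity, for complex $v$. Taking the trace gives $\dive Z_a=-i\sigma_a$. By the symmetry of $h$,
$$[Z_a,Z_b]=\nabla^L_{Z_a}Z_b-\nabla^L_{Z_b}Z_a=iA_bZ_a-iA_aZ_b.$$
Under our identification the right hand side is $\nabla_{X_a}X_b-\nabla_{X_b}X_a=0$.
\end{proof}

The vector field on $L$ which we shall use throughout is
$$W=\sigma_1y_2-\sigma_2y_1,\qquad W^\flat=\sigma_1dx_2-\sigma_2dx_1.$$

\begin{corollary}\label{key}
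Let $L$ be a closed minimal Lagrangian on which $x_3,\dots,x_k$ are constant, and put $\nu=\iota_{t_3}\cdots\iota_{t_k}\dvol_L$. (For $k=2$ there is no condition and $\nu=\dvol_L$.) Then
\begin{equation}\label{exact}
d\,\re(\iota_{Z_1}\iota_{Z_2}\nu)=\iota_W\nu.
\end{equation}
In particular, on any closed minimal Lagrangian and for any closed $1$-form $\eta$ on it,
\begin{equation}\label{flux}
\int_L\eta(W)\dvol_L=0.
\end{equation}
\end{corollary}

\begin{proof}
For $j\geq3$ we have $y_j=0$ and $\sigma_j=\Delta_Lx_j=0$. So the $t_j=Z_j$ are real, divergence-free, and commute with all the $Z_a$. By Cartan's formula $\nu$ is closed, and $\mathcal L_{Z_a}\nu=-i\sigma_a\nu$. Hence
$$d(\iota_{Z_1}\iota_{Z_2}\nu)=\iota_{Z_2}\mathcal L_{Z_1}\nu-\iota_{Z_1}\mathcal L_{Z_2}\nu=-i(\sigma_1\iota_{Z_2}-\sigma_2\iota_{Z_1})\nu,$$
whose real part is \eqref{exact}. Taking $k=2$, we see that $\eta(W)\dvol_L=\eta\wedge\iota_W\dvol_L$ is exact.
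\end{proof}

\subsection{The toric case}
Now let $M$ be toric, with $k=n$. Let $V=|X_1\wedge\dots\wedge X_n|$, which is proportional to the volume of the orbits. Where $V>0$ the orbits have mean curvature $-\nabla\log V$ (see \cite{Pacini,OS}). Applying \eqref{laplace} to an orbit gives
\begin{equation}\label{orbit}
\sigma=d\mu(-\nabla\log V).
\end{equation}

\begin{proposition}\label{zeros}
The zero set of $\sigma$ is the union of the minimal orbits.
\end{proposition}

\begin{proof}
Where $V>0$ this follows from \eqref{orbit}, since $d\mu$ is injective on the normal spaces of the orbits. At a point where $V=0$, the stabiliser is a torus $\bbT^j$ with $j\geq1$, whose isotropy representation is the standard one on $\bbC^j$ plus a trivial summand \cite{Delzant}. So the Hessian of some $\sum c_ax_a$ at that point is the projection onto a complex line, and $\sum c_a\sigma_a=-1$ there.
\end{proof}

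\begin{proposition}\label{localmax}
Let $L$ be a closed minimal Lagrangian and $p$ a local maximum of $V|_L$. Then $V(p)>0$. If moreover $\sigma_ay_b=\sigma_by_a$ at $p$ for all $a,b$, then $\sigma(p)=0$.
\end{proposition}

\begin{proof}
Up to a constant factor, $V$ is the norm of the nontrivial holomorphic section $X_1^{1,0}\wedge\dots\wedge X_n^{1,0}$ of the anticanonical bundle. Such a section cannot vanish on an open piece of a totally real submanifold of dimension $n$, so $V(p)>0$.

Near $p$ we may therefore write $\log V=f(x_1,\dots,x_n)$. Suppose that $\sigma(p)\neq0$. By \eqref{orbit},
$$\sum_af_a\sigma_a=-|\nabla\log V|^2<0\quad\text{at }p.$$
The hypothesis gives a vector $v\in T_pL$ with $y_a=\sigma_av$ for all $a$. Since $0=\nabla^L\log V=(\sum f_a\sigma_a)v$, all the $y_a$ vanish at $p$. Hence $\Delta_L\log V=\sum f_a\Delta_Lx_a=\sum f_a\sigma_a<0$ at $p$. With our sign convention for $\Delta_L$, this is impossible at a local maximum.
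\end{proof}

\section{Existence of a minimal orbit meeting a minimal Lagrangian}\label{sec:existence}

When $k=n$ in Corollary \ref{key}, the primitive in \eqref{exact} is a function. We show that it obeys a maximum principle away from the minimal orbits, whatever the sign of the curvature.

\begin{proof}[Proof of (a) in Theorem \ref{main}]
By Proposition \ref{zeros} we must find a zero of $\sigma$ on $L$. For $n=1$ there is one because $\int_L\sigma=0$. Let $n\geq2$ and suppose that $\sigma$ does not vanish on $L$.

After a real linear change of the $x_a$, the functions $x_3,\dots,x_n$ are constant on $L$. For $j\geq3$ we then have $y_j=0$, $\sigma_j=0$ and $t_j=X_j$ on $L$. Put
$$G=\re(\iota_{Z_1}\iota_{Z_2}\nu),\qquad\Theta=t_3^\flat\wedge\dots\wedge t_n^\flat,$$
with $\Theta=1$ if $n=2$. Equation \eqref{exact} reads $*dG=\pm W^\flat\wedge\Theta$. Since $g(y_a,t_j)=dx_a(X_j)=0$ for $j\geq3$, it follows that
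\begin{equation}\label{G}
|dG|=|W||\Theta|,\qquad|\Delta_LG|\le C(|dW^\flat|+|W|).
\end{equation}
Here and below, $C$ denotes constants depending on the compact manifold $L$ and its immersion.

By Proposition \ref{basic}(ii), the $2$-form $dW^\flat=d\sigma_1\wedge dx_2-d\sigma_2\wedge dx_1$ is dual to
$$\Ric(y_1)\wedge y_2+y_1\wedge\Ric(y_2).$$
This is the image of $y_1\wedge y_2$ under the endomorphism of $\Lambda^2TL$ which $\Ric$ induces as a derivation. So $|dW^\flat|\le C|y_1\wedge y_2|$. On the other hand,
$$\sigma_1\,y_1\wedge y_2=y_1\wedge W,\qquad\sigma_2\,y_1\wedge y_2=y_2\wedge W,$$
and $(\sigma_1,\sigma_2)$ is bounded away from zero. Hence $|y_1\wedge y_2|\le C|W|$, and \eqref{G} gives
$$|\Theta|\,|\Delta_LG|\le C|dG|.$$

On the open set where $\Theta\neq0$, the function $G$ therefore solves an equation $\Delta_LG=dG(b)$ with $b$ a locally bounded vector field, and Hopf's strong maximum principle applies. This open set contains $\{G\neq0\}$. So if $G$ is not identically zero, the set where $|G|$ is largest is both open and closed. In either case $G$ is constant, and $W=0$ wherever $\Theta\neq0$.

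Let $p$ be a maximum of $V|_L$. By Proposition \ref{localmax} we have $V(p)>0$, so $\Theta(p)\neq0$ and $W(p)=0$. Thus $\sigma_ay_b=\sigma_by_a$ at $p$ for all $a,b$. The same proposition gives $\sigma(p)=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of (b) in Theorem \ref{main}]
By \cite[Theorem 1]{OS} there is only one minimal orbit, and by (a) it meets $L$.
\end{proof}

\section{Scalar curvature and mean curvature flow}\label{sec:flow}

Let $M$ be a compact toric K\"ahler surface with moment polygon $P$. In action-angle coordinates $g=u_{ij}dx_idx_j+u^{ij}d\theta_id\theta_j$, the functions $u^{ij}$ are smooth up to $\partial P$, and the scalar curvature is $-\sum\partial_i\partial_ju^{ij}$ (see \cite{Abreu}). As $\sigma_i=-\frac12\sum_j\partial_ju^{ij}$, we may regard $\sigma$ as a smooth vector field on $P$. Its Euclidean divergence is half the scalar curvature.

Extend $\sigma$ to a compactly supported vector field on $\bbR^2$, with flow $\Phi_t$. By \eqref{orbit}, inside $\inte P$ this is the mean curvature flow of the orbits, and $V$ decreases strictly along its nonconstant trajectories.

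Let $l$ be the affine function defining an edge, with $l\geq0$ on $P$. Over the closed edge, $l\circ\mu$ has a minimum, and its Hessian is nonzero because a nontrivial Killing field cannot vanish together with its derivative. Hence $dl(\sigma)=\frac12\Delta(l\circ\mu)<0$ there. So a trajectory which reaches $\partial P$ leaves $P$ and never returns.

\begin{proof}[Proof of Theorem \ref{avoid}]
Suppose that $x\in\inte P\setminus\mu(L)$, and that its trajectory first meets $\mu(L)$ at a time $T>0$, at a point of $\inte P$. Then $\sigma$ does not vanish along this trajectory. Let $I$ be a short open arc of the level curve of $V$ through $x$, which misses $\mu(L)$ and the zeros of $\sigma$. A trajectory crosses $I$ transversally and at most once. So $(z,t)\mapsto\Phi_t(z)$ is a diffeomorphism from $I\times(0,\infty)$ onto an open set $\Omega\subset\bbR^2$. Identify $I$ with an interval and let $\psi:\Omega\to I$ be the projection. Since $d\psi(\sigma)=0$,
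$$d\psi=\lambda\,(\sigma_1dx_2-\sigma_2dx_1)$$
for a nowhere vanishing function $\lambda$, which we may take to be positive.

The points of $I$ whose trajectories leave $P$ are dense in $I$. Otherwise the trajectories from some subinterval $I'$ stay in $P$. The images of $I'\times(j,j+1)$, for $j=0,1,\dots$, are then disjoint open subsets of $P$. Their areas are nondecreasing because $\dive\sigma\geq0$, which is impossible as $P$ has finite area.

Let $z\in I$ be a point whose trajectory leaves $P$. Choose $T'>0$ and a smooth compactly supported function $\chi\geq0$ on $I$ with $\chi(z)>0$, such that $\Phi_{T'}$ maps the support of $\chi$ outside $P$. Define $\eta=\chi(\psi)d\psi$ on the image of $I\times(0,T')$, and $\eta=0$ elsewhere. This form is smooth and closed away from the two ends of the strip which supports it, and both ends miss $\mu(L)$. Applying \eqref{flux} to $\mu^*\eta$ gives
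$$\int_{L\cap\mu^{-1}(\Omega)}\chi(\psi)\,\lambda\,|W|^2\dvol_L=0.$$
Thus $W=0$ at every point of $L$ where $\psi\circ\mu=z$.

The function $\psi\circ\mu$ on $L\cap\mu^{-1}(\Omega)$ has differential $\lambda W^\flat$. It maps the open set $\{W\neq0\}$ onto an open subset of $I$, which we have just shown to miss a dense set. So $W=0$ on all of $L\cap\mu^{-1}(\Omega)$, and $\psi\circ\mu$ is locally constant there.

Finally, take $p\in L$ with $\mu(p)=\Phi_T(x)$. A neighbourhood of $p$ is mapped into the trajectory of $x$, and into its part with $t\geq T$ by the choice of $T$. Hence $p$ is a local maximum of $V|_L$. Proposition \ref{localmax} gives $\sigma(p)=0$, a contradiction.
\end{proof}

\section{Ricci curvature and star-shaped images}\label{sec:ricci}

Theorem \ref{star} follows by applying the next statement to two linear combinations of the components of $\mu$.

\begin{proposition}[Finer version of Theorem \ref{star}]
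Let $M$ be a K\"ahler manifold and $x_1,x_2$ functions such that $J\nabla x_1$ and $J\nabla x_2$ are commuting Killing fields. Put $\sigma=\frac12(\Delta x_1,\Delta x_2)$. If $L$ is a closed minimal Lagrangian along which $\Ric\geq0$, then $\sigma(L)\subset\bbR^2$ is star-shaped.
\end{proposition}

\begin{proof}
Suppose not. As $\sigma(L)$ is compact, there are a nonzero $c\in\sigma(L)$ and $0<\lambda<1$ with $\lambda c\notin\sigma(L)$. Take polar coordinates $(r,\psi)$ with $\psi(c)=0$. Choose a small $\epsilon>0$ such that the arc $\{r=\lambda|c|,\ |\psi|\le\epsilon\}$ misses $\sigma(L)$, and put
$$S=\{r>\lambda|c|,\ |\psi|<\epsilon\}.$$
On $\sigma^{-1}(S)\subset L$, Proposition \ref{basic}(ii) gives
$$\sigma^*d\psi=\frac{\sigma_1d\sigma_2-\sigma_2d\sigma_1}{|\sigma|^2}=\frac{\Ric(W,\cdot)}{|\sigma|^2}.$$
Let $\chi\geq0$ be smooth with compact support in $(-\epsilon,\epsilon)$ and $\chi(0)>0$. The form $\chi(\psi)d\psi$ on $S$, extended by zero, is smooth and closed near $\sigma(L)$. By \eqref{flux},
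$$\int_{\sigma^{-1}(S)}\chi(\psi\circ\sigma)\,\frac{\Ric(W,W)}{|\sigma|^2}\dvol_L=0.$$
Since $\Ric\geq0$, we get $\Ric(W,\cdot)=0$ wherever $\chi(\psi\circ\sigma)>0$, so $\psi\circ\sigma$ is locally constant there. The preimage in $L$ of the half-line $\{tc:t\geq\lambda\}$ is therefore open. It is also closed and nonempty, so it is all of $L$. This contradicts $\int_L\sigma=0$.
\end{proof}

\section{Examples in complex projective space}\label{sec:examples}

Every unitary basis of $\bbC^{n+1}$ defines a toric structure on $\bcp^n$. Its Clifford torus consists of the points whose coordinates all have the same modulus. If representatives are normalised by $|z|^2=n+1$, then $\sigma$ is, up to a linear isomorphism onto the hyperplane of vectors with zero sum,
\begin{equation}\label{sigmacpn}
[z]\mapsto(|z_0|^2-1,\dots,|z_n|^2-1).
\end{equation}
All these structures are congruent. To prove Theorem \ref{counter} we may therefore choose the Lagrangian first and the basis afterwards.

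\subsection{Raising the dimension}
We use a standard product construction (see \cite{CLU}).

\begin{proposition}\label{join}
If $L\subset\bcp^{n-1}$ is a closed embedded minimal Lagrangian, then so is
$$L^+=\{[z:1]\ :\ [z]\in L,\ |z|^2=n\}\subset\bcp^n.$$
In the coordinates \eqref{sigmacpn}, $\sigma(L^+)=\sigma(L)\times\{0\}$.
\end{proposition}

\begin{proof}
The Hopf fibres are geodesics. So $L$ is minimal Lagrangian if and only if its preimage $\tilde L$ in the sphere $\{|z|^2=n\}$ is Lagrangian in $\bbC^n$ and minimal in the sphere. The latter means that its Euclidean mean curvature is $-z$. Both properties pass to $\tilde L\times S^1$, which is the preimage of $L^+$. The last assertion is immediate.
\end{proof}

\subsection{Perturbed Clifford tori in $\bcp^3$}
For $z=(a,b)\in\bbC^m\oplus\bbC^m$ and $\tau\in\bbR/2\pi\mathbb Z$, define
$$\Pi_\tau=\bbR^m\oplus e^{i\tau}\bbR^m,\qquad N(z)=\tfrac12(|a|^2-|b|^2),\qquad Q_\tau(z)=\re\Big(e^{-i\tau}\sum_j\bar a_jb_j\Big).$$
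In this subsection $m=2$, and we work on the sphere $|z|^2=2$.

Let $\Xi_1$ and $\Xi_2$ generate the real rotations of $a$ and of $b$, and let $\Xi_3(a,b)=\frac i2(-a,b)$. These span the Lie algebra of a maximal torus of $SU(4)$, with moment map $N_j(z)=\langle i\Xi_jz,z\rangle$. Note that $N_1$ and $N_2$ vanish on every $\Pi_\tau$, and that $N_3=N$. Given a Hermitian matrix $B$ and $\delta>0$, put
$$N_j^\delta(z)=N_j(e^{-i\delta B}z),\qquad T^\delta=\{|z|^2=2,\ N_1^\delta=N_2^\delta=N_3^\delta=0\}.$$
Up to a linear isomorphism, $(N_1^\delta,N_2^\delta,N_3^\delta)$ is the map $\sigma$ of some unitary basis of $\bbC^4$. The torus $T^\delta$ consists of the vectors whose coordinates in that basis all have modulus $1/\sqrt2$.

We record $B$ through the function
$$q(\alpha,\beta,\tau)=\langle B\zeta,\zeta\rangle,\qquad\zeta=(\cos\alpha,\ \sin\alpha,\ e^{i\tau}\cos\beta,\ e^{i\tau}\sin\beta).$$
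The diagonal blocks of $B$ produce any real linear combination of $\cos2\alpha$, $\sin2\alpha$, $\cos2\beta$ and $\sin2\beta$. The off-diagonal blocks add any real trilinear form in $(\cos\alpha,\sin\alpha)$, $(\cos\beta,\sin\beta)$ and $(\cos\tau,\sin\tau)$. All the functions $q$ used below are of this kind. We write $u=\alpha-\beta$ and $v=\alpha+\beta$.

\begin{proposition}\label{expansion}
Fix $B$, let $\delta$ be small, and put $S_\tau^\delta=\{z\in\Pi_\tau:|z|^2=2,\ N_3^\delta(z)=0\}$. For $z=(a,b)\in S_\tau^\delta$, let $\alpha$ and $\beta$ be the polar angles of the real vectors $a$ and $e^{-i\tau}b$. Then every pair $(\alpha,\beta)$ occurs and, uniformly in $z$ and $\tau$,
$$N_1^\delta=-\delta q_\alpha+O(\delta^2),\quad N_2^\delta=-\delta q_\beta+O(\delta^2),\quad N=\delta q_\tau+O(\delta^2),\quad Q_\tau=\cos u+O(\delta).$$
\end{proposition}

\begin{proof}
Expanding the exponential gives
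\begin{equation}\label{taylor}
N_j^\delta(z)=N_j(z)-\delta\langle[B,\Xi_j]z,z\rangle+O(\delta^2).
\end{equation}
For fixed $\alpha,\beta,\tau$, the function $N_3^\delta$ changes sign between $a=0$ and $b=0$, so every pair of angles occurs. On $S_\tau^\delta$ we have $N=O(\delta)$, so $z=\zeta+O(\delta)$. This gives the formula for $Q_\tau$. For $j=1,2,3$, the numbers $\langle[B,\Xi_j]\zeta,\zeta\rangle$ are $q_\alpha,q_\beta,q_\tau$. The other three formulae now follow from \eqref{taylor} and $N_1(z)=N_2(z)=N_3^\delta(z)=0$.
\end{proof}

\begin{proof}[Proof of (c) in Theorem \ref{counter}]
Let $L=\mathbb{RP}^3$ be the image of $\Pi_0$, which is totally geodesic. Choose $B$ so that
$$q(\alpha,\beta,0)=\cos u+\tfrac1{10}\cos v\,(2\sin u-1).$$
By Proposition \ref{expansion}, the slice $\{N_3^\delta=0\}$ of the image of $L$, multiplied by $-1/\delta$, converges in Hausdorff distance to the image of $(q_\alpha,q_\beta)$. If $\sigma(L)$ were star-shaped for arbitrarily small $\delta$, this limit would be star-shaped. So would the linearly equivalent image of
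$$(q_u,q_v)=\Big(-\sin u+\tfrac15\cos v\cos u,\ -\tfrac1{10}\sin v\,(2\sin u-1)\Big).$$
This image contains $(-1,-\frac1{10})$, attained at $u=v=\pi/2$. It does not contain $(-\frac12,-\frac1{20})$, because $q_u=-\frac12$ forces $|2\sin u-1|\le\frac25$ and hence $|q_v|\le\frac1{25}$.

Thus for small $\delta$ there is a point $c\in\sigma(L)$ of size $O(\delta)$ with $c/2\notin\sigma(L)$. Since the metric is Einstein, \eqref{orbit} shows that mean curvature flow acts on $\sigma$ by dilations. The orbit over $c/2$ misses $L$ and flows to the Lagrangian orbit over $c$, which meets $L$. Proposition \ref{join} gives the same conclusions for every $n>3$.
\end{proof}

Proposition \ref{expansion} also shows that, as $\delta\to0$, points of $T^\delta\cap\Pi_\tau$ can only accumulate at solutions of $q_\alpha=q_\beta=0$. We call these solutions critical points. We need two choices of $B$, for which $N$ or $Q_\tau$ has the same sign at all of them.

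\begin{example}[Prescribing the sign of $N$]\label{exI}
Let
$$q=\sin2\alpha+\cos\alpha\cos(\beta-\tau)+\tfrac1{16}\sin2\beta.$$
The equation $q_\alpha=0$ gives $|\cos2\alpha|\le\frac12$, so $|\cos\alpha|\geq\frac12$. The equation $q_\beta=0$ gives
$$q_\tau=\cos\alpha\sin(\beta-\tau)=\tfrac18\cos2\beta.$$
Hence $|\cos2\beta-\cos2\tau|\le2|\sin(\beta-\tau)|\le\frac12|\cos2\beta|$. So if $\cos2\tau\neq0$, then $q_\tau\cos2\tau>0$ at every critical point. We denote the tori of this example by $T_1^\delta$.
\end{example}

\begin{example}[Prescribing the sign of $Q_\tau$]\label{exII}
Let
$$q=F_1\cos v+F_2\sin v,\qquad F_1=5\cos\tau+\sin u,\qquad F_2=\cos u+\sin u.$$
At a critical point, $(\cos v,\sin v)$ is parallel to $(F_1,F_2)$ and orthogonal to $\partial_u(F_1,F_2)$. So $F_1\partial_uF_1+F_2\partial_uF_2=0$, that is,
$$(5\cos\tau+\sin u)\cos u=-\cos2u.$$
Suppose that $\cos2\tau=0$. Then $|5\cos\tau|>3$, so $|\cos u|<\frac12$ and the right hand side is positive. Hence $\cos\tau\cos u>0$ at every critical point. We denote the tori of this example by $T_2^\delta$.
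\end{example}

\subsection{A Clifford torus far from an isotropic submanifold}
For general $m$, consider
$$\mathcal O_m=\{[(a,e^{i\tau}b)]\ :\ a,b\in\bbR^m\text{ orthonormal},\ \tau\in\bbR\}\subset\bcp^{2m-1}.$$
Its points are represented by the nonzero vectors which, for some $\tau$, lie in $\Pi_\tau$ and satisfy $N=Q_\tau=0$. In a product of many copies of the two examples, the small terms of definite sign add up and keep the torus away from $\mathcal O_m$.

\begin{proposition}\label{far}
There is an $\epsilon_0>0$ such that, for all large $m$, the Clifford torus of some unitary basis of $\bbC^{2m}$ has Fubini--Study distance at least $\epsilon_0$ from $\mathcal O_m$.
\end{proposition}

\begin{proof}
We first fix two tori in $\bbC^4$. By Proposition \ref{expansion}, Example \ref{exII} and compactness, there are $r,\kappa\in(0,1)$ such that, for all small $\delta$,
$$\sgn(\cos\tau)\,Q_\tau\geq\kappa\quad\text{on }T_2^\delta\cap\Pi_\tau\quad\text{whenever }|\cos2\tau|\le r.$$
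In the same way, Example \ref{exI} lets us fix a torus $T_1=T_1^{\delta_1}$ and a number $\kappa'>0$ such that
$$\sgn(\cos2\tau)\,N\geq\kappa'\quad\text{on }T_1\cap\Pi_\tau\quad\text{whenever }|\cos2\tau|\geq r.$$
Put $\theta=\kappa/3$. Then fix $T_2=T_2^{\delta_2}$ with $\delta_2$ so small that the first inequality holds and $|N|<\theta\kappa'$ on $T_2$. Note that $|Q_\tau|\le1$ on $T_1$ and that $(1-\theta)\kappa>\theta$. It follows that for every $\tau$ there is an $F_\tau\in\{\pm N,\pm Q_\tau\}$ with
\begin{equation}\label{positive}
\theta F_\tau(z')+(1-\theta)F_\tau(z'')>0\qquad\text{for all }z'\in T_1\cap\Pi_\tau,\ z''\in T_2\cap\Pi_\tau.
\end{equation}

Split $\bbC^m\oplus\bbC^m$ into $k=\lfloor m/2\rfloor$ blocks with coordinates $(a_{2j-1},a_{2j},b_{2j-1},b_{2j})$. If $m$ is odd, the pair $(a_m,b_m)$ is left over. Let $\mathcal T_m$ be the product of $T_1$ in the first $\lfloor\theta k\rfloor$ blocks, of $T_2$ in the other blocks, and of $\{|a_m|=|b_m|=1/\sqrt2\}$ if $m$ is odd. It lies on the sphere $|z|^2=m$, is invariant under unit scalars, and projects to a Clifford torus.

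Suppose that the distance from these Clifford tori to $\mathcal O_m$ tends to zero along a sequence $m\to\infty$. Then there are $z_m\in\mathcal T_m$ and $\tau_m$ such that $z_m$ is within $o(\sqrt m)$ of a vector of $\Pi_{\tau_m}$ at which $N=Q_{\tau_m}=0$. After passing to a subsequence, $\tau_m\to\tau$, and so
\begin{equation}\label{small}
\dist(z_m,\Pi_\tau)^2=o(m),\qquad F_\tau(z_m)=o(m).
\end{equation}
Both quantities are sums over the blocks, up to a bounded term from the left-over pair.

For $i=1,2$, consider the probability measure on $T_i$ which gives equal weight to the blocks of $z_m$ of type $T_i$. Along a further subsequence these measures converge weakly to a probability measure $\pi_i$. By \eqref{small}, $\pi_i$ is supported in $T_i\cap\Pi_\tau$ and
$$\theta\int F_\tau\,d\pi_1+(1-\theta)\int F_\tau\,d\pi_2=0.$$
This contradicts \eqref{positive}.
\end{proof}

\subsection{Minimal Lagrangians from closed geodesics}
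It remains to find a minimal Lagrangian close to $\mathcal O_m$. We reduce this to a geodesic problem by the method of Hsiang and Lawson \cite{HL}; see \cite{Kajigaya} for its Lagrangian form.

Let $m\geq4$. Identify $(a,b)$ with the complex $m\times2$ matrix with columns $z',z''$, where $a=(z'-iz'')/\sqrt2$ and $b=(z'+iz'')/\sqrt2$. The group $K=O(m)\times O(2)$ acts unitarily by $D\mapsto RDS^t$. Here $O(m)$ acts on $a$ and $b$ simultaneously, rotations in $O(2)$ multiply them by opposite phases, and $\diag(1,-1)$ exchanges them. So $K$ preserves $\mathcal O_m$.

Let $E_{jk}$ be the elementary matrices and $\Sigma$ the projective line spanned by $E_{11}$ and $E_{22}$. For $w=s+it$ put
$$D_w=\lambda_1E_{11}+i\lambda_2E_{22},\qquad(\lambda_1,\lambda_2)=\frac{(e^{w/2},e^{-w/2})}{\sqrt{2\cosh s}}.$$
Then $[D_0]\in\mathcal O_m$, and the line element of $\Sigma$ is $|dw|/(2\cosh s)$.

\begin{proposition}\label{lift}
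Let $\gamma$ be a simple closed geodesic of the line element
\begin{equation}\label{metric}
\frac{|\cosh w|}{\cosh^ms}\,|dw|
\end{equation}
in the square $|s|,|t|\le\frac14$, with $\gamma=-\gamma$ and $0\notin\gamma$. Then $L_\gamma=K\cdot\{[D_w]:w\in\gamma\}$ is a compact embedded minimal Lagrangian submanifold of $\bcp^{2m-1}$.
\end{proposition}

\begin{proof}
Let $K_0\subset K$ be the subgroup which fixes $\Sigma$ pointwise. Its Lie algebra is $\mathfrak{so}(m-2)$. The remaining standard generators of the Lie algebra of $K$ send $D_w$ to the $2m-2$ vectors
$$\lambda_1E_{j1},\quad i\lambda_2E_{j2}\quad(3\le j\le m),\qquad\lambda_1E_{21}-i\lambda_2E_{12},\qquad\lambda_1E_{12}-i\lambda_2E_{21}.$$
They are Hermitian orthogonal to $E_{11}$ and $E_{22}$, and their Hermitian products with each other are real. The volume which they span is therefore the modulus of their complex determinant,
$$|\lambda_1\lambda_2|^{m-2}\,|\lambda_1^2+\lambda_2^2|=\frac{|\cosh w|}{2^{m-2}\cosh^{m-1}s}\neq0.$$
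So for any immersed closed curve $\gamma$ in a neighbourhood of the square, $K/K_0\times\gamma\to\bcp^{2m-1}$ is a Lagrangian immersion. Its volume is a constant multiple of the length of $\gamma$ for \eqref{metric}.

Next we show that the image is embedded. There is a $k_1\in K$ with $E_{11}\mapsto-E_{22}$ and $E_{22}\mapsto E_{11}$. It sends $D_w$ to $iD_{-w}$, it normalises $K_0$, and $k_1^2\in K_0$. Suppose that $RD_wS^t=cD_{w'}$ with $w,w'\in\gamma$. Then $SD_w^tD_wS^t=c^2D_{w'}^tD_{w'}$. The matrix $D_w^tD_w=\diag(\lambda_1^2,-\lambda_2^2)$ has distinct eigenvalues, so $S$ is diagonal or antidiagonal. After composing with $k_1$ if necessary, $S$ is diagonal. Comparing the ratios of the eigenvalues gives $w'=w$, and then $c=\pm1$ and $Re_j=cS_{jj}e_j$ for $j=1,2$. That is, $(R,S)\in K_0$. So the fibres of the immersion are exactly the orbits of the free involution $(kK_0,w)\mapsto(kk_1^{-1}K_0,-w)$, and $L_\gamma$ is embedded.

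The mean curvature $H$ of $L_\gamma$ is $K$-invariant. The group $K_0$ contains
$$\big(\diag(1,1,-1,\dots,-1),\,\mathrm{Id}\big)\quad\text{and}\quad\big(\diag(1,-1,1,\dots,1),\,\diag(1,-1)\big),$$
whose common fixed space is spanned by $E_{11}$ and $E_{22}$. So $H$ is tangent to $\Sigma$ along $\gamma$. Moving $\gamma$ inside $\Sigma$ in the direction $H$ changes the volume at the rate $-\int|H|^2$. This rate is zero because $\gamma$ is a geodesic, so $H=0$.
\end{proof}

We find the geodesic by a shooting argument, in the manner of Angenent \cite{Angenent}.

\begin{proposition}\label{geodesic}
Let $0<\epsilon\le\frac14$. For all large $m$, the line element \eqref{metric} has a simple closed geodesic $\gamma$ in the square $|s|,|t|\le\epsilon$, with $\gamma=-\gamma$ and $0\notin\gamma$.
\end{proposition}

\begin{proof}
The line element is $e^{-f}|dw|$, where $f=m\log\cosh s-\frac12\log(\cosh^2s-\sin^2t)$ is even in $s$ and in $t$. We have
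$$f_s=\Big(m-\frac{\cosh^2s}{\cosh^2s-\sin^2t}\Big)\tanh s,\qquad f_t=\frac{\sin t\cos t}{\cosh^2s-\sin^2t}.$$
On $[0,\epsilon]^2$ this gives
$$\tfrac12ms\le f_s\le ms,\qquad\tfrac12t\le f_t\le2t.$$
In terms of Euclidean arclength the geodesic equations are
$$s'=\cos\phi,\qquad t'=-\sin\phi,\qquad\phi'=f_s\sin\phi+f_t\cos\phi.$$
For $0<h\le\epsilon$, start at $(s,t,\phi)=(0,h,0)$ and stop as soon as $t=0$, $\phi=\pi/2$ or $s=\epsilon$. Until then $s$ and $\phi$ increase and $t$ decreases. The arc stops after finite length because $(s-t)'\geq1$.

For large $m$, no such arc reaches $s=\epsilon$. If one did, $p=t^{-1}\tan\phi$ would be finite for $0\le s<\epsilon$, with
$$\frac{dp}{ds}=\sec^2\phi\,\Big(f_sp+\frac{f_t}t\Big)+p^2\geq\frac12+\frac{ms}2\,p+p^2.$$
This gives first $p\geq s/2$ and then $p\geq ms^3/12$. It also gives $\frac d{ds}(1/p)\le-1$. So $p$ blows up by the time $s=\epsilon/2+96/(m\epsilon^3)$, which is less than $\epsilon$ for large $m$.

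Let $\mathcal A$ be the set of $h$ whose arc ends with $t=0$ and $\phi<\pi/2$. Let $\mathcal B$ be the set of $h$ whose arc ends with $t>0$ and $\phi=\pi/2$. These sets are disjoint. They are open in $(0,\epsilon]$ because $t'<0$ and $\phi'>0$ at the endpoint. We check that neither is empty.

Along an arc, $d\phi=f_s|dt|+f_t\,ds$, so $\phi\le(m+2)\epsilon h$. Hence all small $h$ lie in $\mathcal A$.

While $s\le m^{-1/2}$ we have $\frac d{ds}\sin\phi=\phi'\le ms+1$. So $\sin\phi\le\frac12+m^{-1/2}\le1/\sqrt2$ for large $m$, and $t$ drops by at most $m^{-1/2}$. Afterwards $d\phi\geq\frac12\sqrt m\,|dt|$, so $t$ drops by at most a further $\pi m^{-1/2}$. Hence $\epsilon\in\mathcal B$ for large $m$.

Since $(0,\epsilon]$ is connected, some $h$ lies in neither set. Its arc is monotone and meets both positive half-axes at right angles. Reflecting it in the two axes gives $\gamma$.
\end{proof}

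\begin{proof}[Proof of (d) in Theorem \ref{counter}]
Take $\epsilon_0$ from Proposition \ref{far}, and let $\epsilon=\min(\epsilon_0,\frac14)$. For large $m$, Propositions \ref{lift} and \ref{geodesic} give a compact embedded minimal Lagrangian $L_\gamma\subset\bcp^{2m-1}$. For $w\in\gamma$, the distance from $[D_w]$ to $[D_0]$ is at most $|w|/2<\epsilon_0$. As $K$ preserves $\mathcal O_m$, every point of $L_\gamma$ is at distance less than $\epsilon_0$ from $\mathcal O_m$. So $L_\gamma$ misses the Clifford torus of Proposition \ref{far}. Taking a connected component proves the statement for all large odd $n$. Proposition \ref{join} preserves the condition $0\notin\sigma(L)$, and so gives all large even $n$.
\end{proof}

\end{document}
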